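# Porosity ideals have additivity $\omega_1$: a short proof

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification.* 03E17, 28A05. *Key words and phrases.* $\sigma$-porous sets, additivity, cofinality.

**Abstract.** We give a short, self-contained proof of Brendle's theorem that the four usual porosity ideals on the unit interval have additivity $\omega_1$ and cofinality $2^\omega$. The geometric part of the argument is reduced to rounding a real number to a dyadic grid.

## 1. Introduction

Let $\mathcal I$ be a $\sigma$-ideal on $\mathbb I:=[0,1]$. Then

- $add(\mathcal I)$ is the smallest size of a subfamily of $\mathcal I$ whose union is not in $\mathcal I$;
- $cof(\mathcal I)$ is the smallest size of a subfamily of $\mathcal I$ that contains a superset of each member of $\mathcal I$.

For $x\in E\subseteq\mathbb R$ and $r>0$, let $\lambda(E,x,r)$ be the greatest length of an open interval in $(x-r,x+r)\setminus E$. Let $\lambda^*(E,x,r)$ be the greatest $h\le r$ such that no $y\in E$ satisfies $r-h<|y-x|<r$. Put
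$$p(E,x):=\limsup_{r\to0^+}\frac{\lambda(E,x,r)}{r},\qquad s(E,x):=\limsup_{r\to0^+}\frac{\lambda^*(E,x,r)}{r},$$
so that $s(E,x)\le p(E,x)\le 1$. We consider the $\sigma$-ideals on $\mathbb I$ with the following generators:

- $\mathcal P^+$: the *porous* sets, for which $p(E,x)>0$ at all $x\in E$;
- $\mathcal P$: the *strongly porous* sets, for which $p(E,x)=1$ at all $x\in E$;
- $\mathcal S^+$: the *symmetrically porous* sets, for which $s(E,x)>0$ at all $x\in E$;
- $\mathcal S$: the *strongly symmetrically porous* sets, for which $s(E,x)=1$ at all $x\in E$.

The smallest of these is $\mathcal S$. The largest is $\mathcal P^+$, whose members are called *$\sigma$-porous*. Both $p$ and $s$ are unchanged if $E$ is replaced by its closure $\overline E$, and they can only grow if $E$ shrinks. Moreover, for $x\in E$,
$$\operatorname{dist}(y,E)=o(|y-x|)\ \text{ as } y\to x\quad\Longrightarrow\quad p(E,x)=0. \tag{1}$$
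This holds because the midpoint of an open interval of length $\lambda$ that misses $E$ is at distance at least $\lambda/2$ from $E$.

Answering a question of Repický, Brendle [Br] proved that all four ideals have additivity $\omega_1$ and cofinality $2^\omega$. He did so by finding $2^\omega$ strongly symmetrically porous sets of which no $\sigma$-porous set includes uncountably many. We know of no other proof. The analogous result in [GHM] concerns a different notion, lower porosity. See [Re] and [Za] for background.

Section 2 gives a new proof of Brendle's theorem. From [Br] we keep the almost disjoint family of sets of scales, the passage to finite subfamilies, and the removal of a countable set of exceptional indices. The final shrinking argument follows the pattern of Foran's lemma (see [Za], or [Rm, section 1]). Sets defined by distances to finer and finer grids are familiar from Konyagin's trigonometric example of a non-$\sigma$-porous set (see [Za]). What is new is the Rounding Lemma, together with the sets $V(c,\Gamma,\epsilon)$ to which it is applied. These replace the weighted product space of [Br], the margins imposed there on the digits, and the case analysis locating a hole. No result from the papers cited is used.

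Section 2 is complete in itself. In section 3 we check that the same proof also applies to the particular sets chosen in [Br].

## 2. Proof of Brendle's theorem

Put $\delta_n:=2^{-4^n}$, so that $\delta_{n+1}=\delta_n^4$. The grids $D_n:=\delta_n\mathbb Z$ increase with $n$, and their union $D$ is countable. Define continuous functions on $\mathbb R$ by
$$u_n(x):=\operatorname{dist}(x,D_n)/\delta_n^2 .$$
They all vanish at $1/2$. Fix infinite sets $A_\alpha\subseteq\omega$ ($\alpha<2^\omega$) with pairwise finite intersections, and let
$$B_\alpha:=\{x\in\mathbb I;\ \forall n\in A_\alpha\ (u_n(x)\le1)\}.$$

If $n\in A_\alpha$, the distance between two points of $B_\alpha$ is either at most $2\delta_n^2$ or at least $r_n:=\delta_n-2\delta_n^2$. So for $x\in B_\alpha$ and large $n\in A_\alpha$ we have $\lambda^*(B_\alpha,x,r_n)\ge r_n-2\delta_n^2$. Since $\delta_n^2/r_n\to0$, the compact set $B_\alpha$ is strongly symmetrically porous.

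**Theorem.** *A $\sigma$-porous set $C$ includes $B_\alpha$ for at most countably many $\alpha$.*

**Corollary.** *Each of $\mathcal P,\mathcal P^+,\mathcal S,\mathcal S^+$ has additivity $\omega_1$ and cofinality $2^\omega$.*

*Proof of the Corollary.* Let $\mathcal I$ be one of these ideals, so that $B_\alpha\in\mathcal S\subseteq\mathcal I\subseteq\mathcal P^+$. By the Theorem, $\bigcup_{\alpha<\omega_1}B_\alpha\notin\mathcal I$, whence $add(\mathcal I)=\omega_1$. Each member of a cofinal family includes only countably many $B_\alpha$, whence $cof(\mathcal I)\ge2^\omega$.

Conversely, a generator $E$ of $\mathcal I$ is included in the set of those points of $\overline E$ at which $\overline E$ satisfies the relevant porosity condition. This set is again a generator, and it depends only on $\overline E$. There are $2^\omega$ such sets, and their countable unions are cofinal in $\mathcal I$. $\square$

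The Theorem rests on the following fact. A point near $x$ can be rounded, with small relative error, to a point at which all but one of the $u_k$ are hardly larger than at $x$.

**Rounding Lemma.** *Let $x\in\mathbb R$, $\eta>0$ and $N\in\omega$. For every $y\ne x$ sufficiently close to $x$ there are $z\in D$ and $n\ge N$ such that*
$$|z-y|\le\eta\,|y-x|\qquad\text{and}\qquad u_k(z)\le u_k(x)+\eta\ \text{ for all }k\ne n.$$

*Proof.* Define $n$ by $\delta_n^3\le|y-x|<\delta_{n-1}^3$. If $y$ is close to $x$, then $n\ge N$ and $2\delta_{n-1}\le\eta$. Let $z$ be a point of $D_{n+1}$ nearest to $y$. Then
$$|z-y|\le\delta_n^4\le\delta_n|y-x|\le\eta\,|y-x| ,$$
and $|z-x|\le2|y-x|\le2\delta_{n-1}^3$. For $k>n$ we have $u_k(z)=0$. For $k<n$ we have $u_k(z)-u_k(x)\le|z-x|/\delta_k^2\le2\delta_{n-1}\le\eta$. $\square$

*Proof of the Theorem.* Write $C=\bigcup_{i\in\omega}C_i$ with all $C_i$ porous. Below, $c,c'$ range over $D$, $\epsilon,\epsilon'$ over the positive rationals, and $\Gamma,\Delta$ over the finite subsets of $2^\omega$. Put $A_\Gamma:=\bigcup_{\alpha\in\Gamma}A_\alpha$ and
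$$V(c,\Gamma,\epsilon):=\{x\in\mathbb R;\ |x-c|\le\epsilon\ \land\ \forall k\in A_\Gamma\ (u_k(x)\le u_k(c)+\epsilon)\}.$$
This set is compact and contains $c$. It shrinks when $\Gamma$ grows or $\epsilon$ decreases, and
$$c'\in V(c,\Gamma,\epsilon)\quad\Longrightarrow\quad V(c',\Gamma,\epsilon)\subseteq V(c,\Gamma,2\epsilon). \tag{2}$$
Call $\Gamma$ *$(c,\epsilon,i)$-full* if $D\cap V(c,\Gamma,\epsilon)\subseteq\overline{C_i}$.

**Observation.** *If $\Gamma$ and $\Delta$ are disjoint and both $(c,\epsilon,i)$-full, then $V(c,\Gamma\cup\Delta,\epsilon/2)\cap C_i=\emptyset$.*

*Proof of the Observation.* Suppose $x$ lies in this intersection. Choose $N$ above the finite set $A_\Gamma\cap A_\Delta$, and let $0<\eta\le\epsilon/2$. For $y\neq x$ close to $x$, take $z$ and $n$ from the Rounding Lemma. If $y$ is close enough, then $|z-x|\le\epsilon/2$, and so $|z-c|\le\epsilon$.

Since $n\ge N$, one of $A_\Gamma$ and $A_\Delta$ omits $n$; say $A_\Gamma$ does. Then $u_k(z)\le u_k(x)+\eta\le u_k(c)+\epsilon$ for all $k\in A_\Gamma$. Hence $z\in D\cap V(c,\Gamma,\epsilon)\subseteq\overline{C_i}$, and so $\operatorname{dist}(y,C_i)\le\eta|y-x|$. As $\eta$ was arbitrarily small, (1) gives $p(C_i,x)=0$. This contradicts the porosity of $C_i$. $\square$

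*Conclusion.* There are countably many triples $t=(c,\epsilon,i)$. If some countable subset of $2^\omega$ meets every $t$-full set, let $\Omega_t$ be such a subset; otherwise let $\Omega_t:=\emptyset$. The set $\Omega:=\bigcup_t\Omega_t$ is countable, and:

> $(*)$ If a $t$-full set $\Gamma$ is disjoint from $\Omega$, then some $t$-full set $\Delta$ is disjoint from $\Omega\cup\Gamma$.

Indeed, otherwise the countable set $\Omega\cup\Gamma$ meets every $t$-full set. Then so does $\Omega_t$, although it misses $\Gamma$.

Call the sets $V(c,\Gamma,\epsilon)$ with $\Gamma\cap\Omega=\emptyset$ *good*. For each $i$, every good set $V(c,\Gamma,2\epsilon)$ has a good subset disjoint from $C_i$:

- If $\Gamma$ is $(c,\epsilon,i)$-full, take $\Delta$ from $(*)$. By the Observation, $V(c,\Gamma\cup\Delta,\epsilon/2)$ is such a subset.
- If not, pick $c'\in D\cap V(c,\Gamma,\epsilon)$ outside $\overline{C_i}$, and pick $\epsilon'<\min\{\epsilon,\operatorname{dist}(c',C_i)\}$. By (2), $V(c',\Gamma,\epsilon')$ is such a subset.

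Now let $\alpha\notin\Omega$. Starting from $V_0:=V(\frac12,\{\alpha\},\frac12)\subseteq B_\alpha$, choose good sets $V_0\supseteq V_1\supseteq\cdots$ with $V_{i+1}\cap C_i=\emptyset$. They are compact and nonempty, so they have a common point. This point lies in $B_\alpha\setminus C$. $\square$

## 3. Porosity and uneven partitions

The proof of the Theorem used only that $D$ is a countable set containing $1/2$, that the $u_n$ are continuous and vanish at $1/2$, and that the Rounding Lemma holds. Under these hypotheses it shows that a $\sigma$-porous set includes
$$\{x\in\mathbb I;\ \forall n\in A_\alpha\ (u_n(x)\le\tfrac12)\} \tag{3}$$
for at most countably many $\alpha$. We deduce the Theorem for the sets of [Br, section 2], with any choice of the parameters allowed there.

Read in $\mathbb I$, those sets are as follows. One is given strictly increasing sequences of natural numbers $g(j)$, $m_j$, $\ell_j$, with $g(j)\ge 3$ odd and $\ell_j^{m_j}/g(j)\to0$. The *cell* of level $0$ is $\mathbb I$. Each cell of level $j$ is cut into $g(j)$ closed intervals, its *children*, which are the cells of level $j+1$. Going inward from either end, the lengths of the children are multiplied by $\ell_j$ at each of the first $m_j$ steps and then stay constant. Finally, one is given levels $j_n$ (called $k_n$ in [Br]) with $j_{n+1}\ge j_n+10$. The $\alpha$-th set consists of the points that lie, for every $n\in A_\alpha$, in the central child of a cell of level $j_n$.

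Repeat the cells with period $1$, so that they cover $\mathbb R$. Let $D$ be the set of midpoints of cells. If $x$ lies in the central child $M$ of a cell of level $j_n$, put $u_n(x):=2|x-c_M|/|M|$, where $c_M$ is the midpoint of $M$. Put $u_n(x):=1$ elsewhere. Then $u_n$ is continuous and vanishes at the midpoints of all cells of level at most $j_n$. The set (3) is included in the $\alpha$-th set of [Br], so only the Rounding Lemma remains to be checked.

For each real $x$, fix nested cells containing $x$, one of each level, and let $L_j(x)$ be their lengths. Put $\theta_j:=1/(g(j)-2m_j)$, so that $\ell_j\theta_j\to0$. For large $j$ and all $x,y$ we have
$$L_{j+1}(x)\le\theta_jL_j(x),\qquad L_j(y)\le\ell_j\max\{L_j(x),|y-x|\}. \tag{4}$$
The first inequality holds because a cell of level $j$ has $g(j)-2m_j$ children of maximal length. For the second, the symmetry of the subdivisions shows that adjacent cells of level $j$ have the same ratio of lengths as their first distinct ancestors. This ratio is at most $\ell_j$. Now either the cells of $x$ and $y$ are equal or adjacent, or a cell adjacent to that of $y$ lies between $x$ and $y$.

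Given $y\neq x$ close to $x$, define $n$ by $L_{j_n+2}(x)\le|y-x|<L_{j_{n-1}+2}(x)$. Then $n\to\infty$ as $y\to x$. Put $j:=j_n+2$, and let $z$ be the midpoint of the cell of $y$ of level $j+1$. By (4),
$$|z-y|\le\theta_j\ell_j\,|y-x|=o(|y-x|).$$
In particular we may assume $|z-x|\le2|y-x|$. For $k>n$ we have $u_k(z)=0$. For $k<n$ there is nothing to prove if $u_k(x)=1$. Otherwise $x$ is interior to the central child $M$ of a cell of level $j_k$. Then $|M|\ge L_{j_{n-1}+1}(x)$, and so
$$u_k(z)\le\frac{2|z-c_M|}{|M|}\le u_k(x)+\frac{4|y-x|}{L_{j_{n-1}+1}(x)}\le u_k(x)+4\theta_{j_{n-1}+1}.$$
The last term is independent of $k$ and tends to $0$ as $y\to x$. This proves the Rounding Lemma in this setting, and with it the Theorem for the sets of [Br].
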